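\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.4cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\m}{\mathbf m}
\newcommand{\lx}{\langle x\rangle}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Multiple and clustered semiclassical states for critical Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
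$$-\e^2\Delta u+V(x)u=\e^{\mu-N}\Big(\int_{\R^N}\frac{Q(y)G(u(y))}{|x-y|^\mu}dy\Big)Q(x)g(u)\quad\text{in }\R^N,$$
where $N\ge3$, $0<\mu<N$ and $g=G'\ge0$ is continuous and may have critical growth. The limit problem is only required to have a nonempty set of ground states which is compact up to translations. We prove that the number of positive solutions concentrating at a local potential well is at least its Lusternik--Schnirelmann category, and we extend this count to other critical sets and to several peaks. We also prove that every topologically nontrivial isolated critical point of the potential, other than a minimum, carries clusters of arbitrarily many peaks. No monotonicity, Ambrosetti--Rabinowitz or nondegeneracy condition is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The nonlocal equation
$$-\Delta u+V(x)u=\big(|x|^{-\mu}*|u|^p\big)|u|^{p-2}u\quad\text{in }\R^N$$
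is named after Choquard, who met the case $N=3$, $\mu=1$, $p=2$ in the Hartree--Fock theory of plasmas \cite{Li}. The same case describes Pekar's polaron and Penrose's self-gravitating quantum matter; see the survey \cite{guide}. This paper concerns positive solutions of
\begin{equation}\label{P}
-\e^2\Delta u+V(x)u=\e^{\mu-N}\Big(\int_{\R^N}\frac{Q(y)G(u(y))}{|x-y|^\mu}dy\Big)Q(x)g(u)\quad\text{in }\R^N
\end{equation}
as $\e\to0$, where $N\ge3$, $0<\mu<N$ and $G(s)=\int_0^sg$.

For the local Schr\"odinger equation this limit has been studied since Floer and Weinstein \cite{FW}. Under monotonicity or nondegeneracy assumptions, the number of solutions at a potential well is bounded below by its category \cite{CL,AMS}. Under Berestycki--Lions conditions, Byeon and Jeanjean \cite{BJ} found one solution, and Cingolani, Jeanjean and Tanaka \cite{CJT} obtained the cup-length plus one. Byeon and Tanaka treated saddle points \cite{BT1} and clusters of peaks at local maxima \cite{BT2}. Clusters had been constructed by reduction methods at maxima \cite{KW} and at nondegenerate saddle points \cite{DR}.

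Near a point where $V=a$ and $Q=q$, the limit problem for \eqref{P} is
\begin{equation}\label{A}
-\Delta w+aw=q^2\big(|x|^{-\mu}*G(w)\big)g(w),\qquad w\in H^1(\R^N).
\end{equation}
Using nondegeneracy for $N=3$, $\mu=1$, $G(s)=s^2$, Wei and Winter \cite{WW} built multi-peak solutions, including clusters at a local maximum of $V$. Nondegeneracy is now known for many pure powers \cite{XZZ,FLZ}. Secchi \cite{Se} used it for $\mu=N-2$ and $p<2$ to obtain a category bound at minima and a solution at each isolated critical point of nonzero degree, when $V$ has small oscillation. For general $G$ it is not available. In the subcritical case, Moroz and Van Schaftingen \cite{MS3} treated wells for powers $p\ge2$, and Yang, Zhang and Zhang \cite{YZZ} obtained one peak in each of several wells when $g(s)=o(s)$ at $0$. Cingolani and Tanaka removed the restriction at $0$ for a single peak. They found at least the cup-length plus one solutions at a well \cite{CT1}, and single peaks at local maxima and saddle points \cite{CT2}.

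The critical case was first studied by Alves, Gao, Squassina and Yang \cite{AGSY}. For $N=3$, under monotonicity and Ambrosetti--Rabinowitz conditions, they obtained solutions at the global maxima of $Q$ and a category bound at the global minima of $V$. Cassani and Zhang \cite{CZ} found one solution at a local well without those conditions, for $\mu<4$ and $g(s)=o(s)$ at $0$; see also \cite{SL}. Our aim is to obtain the category bound, several peaks and clusters for general, possibly critical, nonlinearities.

The admissible growth is governed by the exponents
$$p_*=\frac{2N-\mu}N\in(1,2),\qquad p^*=\frac{2N-\mu}{N-2},$$
and by the following inequalities \cite{LL,SW}. We write $I(x)=|x|^{-\mu}$.

\begin{Prop}[Hardy--Littlewood--Sobolev and Stein--Weiss inequalities]\label{HLS}
If $1<t<r<\infty$ and $\frac1r=\frac1t-\frac{N-\mu}N$, then $|I*\varphi|_r\le C|\varphi|_t$. If $0\le\sigma<\mu/2$, then
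$\big||x|^\sigma I*\varphi\big|_{2N/\mu}\le C\big||x|^\sigma\varphi\big|_{2/p_*}$.
\end{Prop}

Throughout the paper we assume:
\begin{itemize}
\item[$(g)$] $g\in C(\R)$, $g\not\equiv0$, $g=0$ on $(-\infty,0]$, and $0\le g(s)\le C(s^{p_*-1}+s^{p^*-1})$ for $s>0$;
\item[$(V)$] $V,Q\in C(\R^N)$, $\inf V>0$, and $Q$ is positive and bounded.
\end{itemize}
Let $\B(\varphi,\psi)=\int(I*\varphi)\psi$ and $\B(\varphi)=\B(\varphi,\varphi)$. The energy and the Poho\v zaev functional of \eqref{A} are
$$\Phi_{a,q}(u)=\frac12\int(|\nabla u|^2+au^2)-\frac{q^2}2\B(G(u)),\qquad P_{a,q}(u)=\frac d{dt}\Big|_{t=0}\Phi_{a,q}(u(e^{-t}\cdot)).$$
Put $m(a,q)=\inf\{\Phi_{a,q}(u):u\ne0,\ P_{a,q}(u)=0\}$. Minimizers solve \eqref{A} by Lemma \ref{basic}, and every solution satisfies $P_{a,q}=0$ \cite{MS2}. We therefore call the minimizers \emph{ground states}, and denote their set by $\mathcal G(a,q)$. Our hypothesis on the limit problem is
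\begin{itemize}
\item[$(H)$] $\mathcal G(a,q)$ consists of the translates of a nonempty compact subset of $H^1(\R^N)$.
\end{itemize}
The first theorem says when it holds. The existence statement in it is essentially known \cite{MS2,AGSY,CZ,LM}; the range of $\zeta$ is that of Li and Ma \cite{LM}. Let $S_{H,L}=\inf|\nabla u|_2^2/\B(|u|^{p^*})^{1/p^*}$, the infimum being over $D^{1,2}(\R^N)\setminus\{0\}$.

\begin{thm}[Compactness of ground states]\label{T1}
Suppose that $G(s)=o(s^{p_*})$ as $s\to0^+$, and let $\nu=\limsup_{s\to\infty}G(s)/s^{p^*}$. Then $(H)$ holds whenever
\begin{equation}\label{thr}
m(a,q)<m^*:=\frac{p^*-1}{2p^*}\Big(\frac{S_{H,L}^{p^*}}{p^*q^2\nu^2}\Big)^{1/(p^*-1)}.
\end{equation}
Inequality \eqref{thr} holds for all $a,q>0$ if $\nu=0$. It also does if $G(s)\ge\nu s^{p^*}+c_0s^\zeta$ for $s>0$, where $c_0>0$, $p_*<\zeta<p^*$, and in addition $\zeta>4-\mu$ when $N=3$.
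\end{thm}

Next we describe the concentration sets. Let $K\ne\emptyset$ be compact, with $V\equiv a$ and $Q\equiv q$ on $K$, and suppose that $(H)$ holds at $(a,q)$. Put $f=V-Q$.
\begin{itemize}
\item[$(W)$] $K$ is a \emph{well} if every $x\notin K$ near $K$ satisfies either $m(V(x),Q(x))>m(a,q)$, or $V(x)\ge a$ and $Q(x)\le q$ with one inequality strict. We then set $D=\emptyset$.
\item[$(C)$] $K$ is a \emph{critical set} if, near $K$, the potentials are $C^1$, $(V-a)(Q-q)\le0$, $\nabla V\cdot\nabla Q\le0$, and $\nabla f\ne0$ outside $K$. We then set $D=\{f<a-q\}$.
\end{itemize}
The two sign conditions in $(C)$ are automatic if one potential is constant near $K$. Each set considered below is assigned one of the two types, and $a_j,q_j,D_j$ refer to $K_j$. At wells we require
\begin{itemize}
\item[$(R)$] either $Q$ is Lipschitz near the wells, or $g$ has bounded variation on bounded intervals.
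\end{itemize}

A family $(u_\e)$ of positive solutions of \eqref{P}, defined for all small $\e$, \emph{has peaks at} $(K_1,\dots,K_k)$ if there are points $x_{\e,j}$, and ground states $w_{\e,j}\in\mathcal G(a_j,q_j)$ lying in a fixed compact subset of $H^1$, such that
$$\dist(x_{\e,j},K_j)\to0,\qquad\frac{|x_{\e,i}-x_{\e,j}|}\e\to\infty\ \ (i\ne j),\qquad u_\e(\e\,\cdot)-\sum_jw_{\e,j}\Big(\cdot-\frac{x_{\e,j}}\e\Big)\to0\ \text{ in }H^1\cap L^\infty.$$

Let $K_j^\delta$ be the open $\delta$-neighbourhood of $K_j$, and put
$$K=\prod K_j,\qquad K^\delta=\prod K_j^\delta,\qquad E=\prod(D_j\cup K_j),\qquad D=\{z:z_j\in D_j\text{ for some }j\}.$$
Consider compact sets $A\subset K^\delta\cap E$ and $A_0\subset A\setminus K$. Let $\cat_\delta(A,A_0)$ be the least $n\ge0$ such that $A$ is covered by relatively open sets $U_0\supset A_0,U_1,\dots,U_n$, where $U_1,\dots,U_n$ are contractible in $K^\delta$, and $U_0$ can be deformed in $K^\delta$ into $D$ keeping $A_0$ fixed. Define
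$$\cat[K_1,\dots,K_k]=\limsup_{\delta\to0}\ \sup_{(A,A_0)}\cat_\delta(A,A_0).$$
If all the $K_j$ are wells, the choice $(A,A_0)=(K,\emptyset)$ shows that this number is at least the usual category $\cat_{K^\delta}(K)$, for every $\delta>0$.

\begin{thm}[Multiplicity of solutions]\label{T2}
Let $K_1,\dots,K_k$ be pairwise disjoint wells or critical sets, and assume $(R)$. For every integer $n\le\cat[K_1,\dots,K_k]$ and all small $\e$, equation \eqref{P} has $n$ distinct positive solutions, which form $n$ families with peaks at $(K_1,\dots,K_k)$. In particular, for wells and any $\delta>0$, there are at least $\cat_{K^\delta}(K)$ such solutions.
\end{thm}

Fix a field of coefficients. A critical set $K$ is \emph{linking} if, for every small $\delta$, there is a singular chain in $(D\cup K)\cap K^\delta$ whose boundary lies in $D$ and is not homologous to zero in $D\cap K^\delta$.

\begin{thm}[Clusters of peaks]\label{T3}
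Let each of $K_1,\dots,K_k$ be a well or a linking set, and assume $(R)$. Suppose that any two of them are disjoint or equal, and that no well is repeated. Then \eqref{P} has a family of positive solutions with peaks at $(K_1,\dots,K_k)$.
\end{thm}

In both theorems $x_{\e,j}$ can be taken to be a local maximum point of $u_\e$. If $g(s)=O(s)$ at $0$, then also
\begin{equation}\label{exp}
u_\e(x)\le C\exp\Big(-\frac c\e\min_j|x-x_{\e,j}|\Big).
\end{equation}
For a critical set $K=\{x_0\}$, the \emph{critical groups} of $f$ are $H_*((D\cup K)\cap K^\delta,D\cap K^\delta)$. They are nontrivial at nondegenerate points and, by the Poincar\'e--Hopf formula \cite{Ch2}, whenever $\nabla f$ has nonzero local degree.

\begin{cor}\label{C1}
Let $K$ be a critical set. Suppose that either $f<a-q$ near $K$ outside $K$, or $K$ is a point with nontrivial critical groups which is not a local minimum of $f$. Then for every $k\ge1$ there is a family with $k$ peaks, all at $K$. Hence the number of positive solutions of \eqref{P} tends to infinity as $\e\to0$.
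\end{cor}

The restriction on wells in Theorem \ref{T3} cannot be dropped.

\begin{Prop}[No clusters at radial wells]\label{P1}
Let $Q\equiv1$, and let $V$ be $C^1$, radial and nondecreasing in $|x|$, with $\{0\}$ a well. Then no family has $k\ge2$ peaks at $(\{0\},\dots,\{0\})$.
\end{Prop}

\begin{Rem}
The hypotheses of \cite{AGSY}, \cite{CZ} and \cite{CT1} imply $(H)$ and $(R)$, and the concentration sets in those papers are wells. Theorem \ref{T2} improves the count of \cite{CT1} even for subcritical $g$. For instance, if the well is a Poincar\'e homology sphere in $\R^5$, the cup-length bound gives two solutions and the category \cite{GG} gives four.

Some restrictions remain. We do not know whether the compactness in $(H)$, or condition $(R)$, can be removed. Away from wells, we treat two nonconstant potentials only under the sign conditions in $(C)$. The construction is local, so the solutions are not claimed to have least energy.
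\end{Rem}

We work near the compact set of ground states, as in \cite{BJ}. Translations are used to control the position of the peaks, as in \cite{BT1,BT2,CT2}, and dilations enter as extra variables, as in \cite{J}. The main new step is to maximize the energy over a local dilation of each peak. The resulting functional is only Lipschitz. However, elliptic regularity shows that the maximizer is unique at its critical points, so it can play the role of the Nehari constraint. Clusters come from a weighted estimate showing that the nonlocal attraction between peaks dominates all effects of their tails.

\smallskip
\noindent{\bf Basic notations:}\\
$\bullet$ $c,C$ are positive constants, $|\cdot|_t$ is the norm of $L^t(\R^N)$, and $2^*=2N/(N-2)$.\\
$\bullet$ $p=p_*$, so that $|\B(\varphi,\psi)|\le C|\varphi|_{2/p}|\psi|_{2/p}$.\\
$\bullet$ $\chi\in C_c^\infty(B(0,2))$ satisfies $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$.\\
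$\bullet$ $V_\e=V(\e\,\cdot)$ and $Q_\e=Q(\e\,\cdot)$. The space $H_\e$ has norm $\|u\|_\e^2=\int|\nabla u|^2+(1+V_\e)u^2$.\\
$\bullet$ $\beta$ is a fixed number with $\mu<2\beta<N$.

\section{Autonomous critical equation}

In this section we omit the indices $a,q$. Put
$$\mathcal E(u)=\Phi(u)-\frac{P(u)}{2N-\mu}=\frac{p^*-1}{2p^*}|\nabla u|_2^2+\frac{p-1}{2p}a|u|_2^2.$$

\begin{lem}\label{basic}
If $G(u)\not\equiv0$, the function $t\mapsto\Phi(u(e^{-t}\cdot))$ has exactly one critical point, which is a nondegenerate maximum. Call the maximum value $M(u)$. Then
$$0<m=\inf M=\inf\{\mathcal E(u):u\ne0,\ P(u)\le0\}<\infty,$$
and every ground state is a positive solution of \eqref{A}.
\end{lem}

\begin{proof}
The function equals $\frac12\big(e^{(N-2)t}|\nabla u|_2^2+e^{Nt}a|u|_2^2-e^{(2N-\mu)t}q^2\B(G(u))\big)$. This gives the first claim and $m=\inf M$. If $u\ne0$ and $P(u)\le0$, the maximum is at some $t\le0$, so $M(u)\le\mathcal E(u)$. Moreover $\|u\|_{H^1}^2\le C(\|u\|_{H^1}^{2p}+\|u\|_{H^1}^{2p^*})$ in this case, so $m>0$.

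The functional $M$ is a smooth function of the three integrals above, and $M'=\Phi'$ where $P=0$. Hence minimizers solve \eqref{A}. They are nonnegative, by testing with the negative part, and positive by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u_n\ne0$, $P(u_n)=0$ and $\mathcal E(u_n)\to m$. Suppose that $\sup_y\int_{B(y,1)}u_n^2\to0$. By Lions' lemma \cite[Lemma 1.21]{W}, $u_n\to0$ in $L^t$ for $2<t<2^*$. Fix $\zeta\in(p,p^*)$. For each $\sigma>0$ we have $G(s)\le\sigma s^p+(\nu+\sigma)s^{p^*}+C_\sigma s^\zeta$, so $P(u_n)=0$ gives
$$|\nabla u_n|_2^2+\tfrac N{N-2}a|u_n|_2^2\le p^*q^2\nu^2S_{H,L}^{-p^*}|\nabla u_n|_2^{2p^*}+o(1).$$
The left side is bounded away from zero. Thus $\nu>0$ and $m\ge m^*$, contrary to \eqref{thr}.

After translations and along a subsequence, we therefore have $u_n\rightharpoonup u\ne0$ and $u_n\to u$ a.e. Put $y_n=u_n-u$. The Brezis--Lieb argument \cite{BL} gives $G(u_n)-G(y_n)\to G(u)$ in $L^{2/p}$, while $G(y_n)\rightharpoonup0$ there. Hence
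$$P(u)+P(y_n)\to0,\qquad\mathcal E(u)+\mathcal E(y_n)\to m.$$
If $P(u)>0$, then $\mathcal E(y_n)\ge m$ for large $n$, which is impossible. So $P(u)\le0$, $\mathcal E(u)\ge m$ and $y_n\to0$ in $H^1$. It follows that, for small $c>0$, the set $\{w\in\mathcal G:\int_{B(0,1)}w^2\ge c\}$ is nonempty, is compact, and contains a translate of every ground state. Inequality \eqref{thr} is trivial if $\nu=0$, and the other case is Lemma \ref{bubble}.
\end{proof}

\section{Critical equation with two potentials}

From now on $K_1,\dots,K_k$ are wells or critical sets, any two are disjoint or equal, no well is repeated, and $(R)$ holds. Put $\Phi_j=\Phi_{a_j,q_j}$, $P_j=P_{a_j,q_j}$, $m_j=m(a_j,q_j)$, $\mathcal G_j=\mathcal G(a_j,q_j)$ and $\m=\sum m_j$.

\subsection{Truncating technique}
By Lemma \ref{Linf} there is $L$ such that $w\le L-1$ for all $w\in\bigcup\mathcal G_j$. Take a smooth $\theta$ with $\theta(s)=s$ for $s\le L$, $0\le\theta'<1$ on $(L,\infty)$, and $\theta$ constant for large $s$. Replace $G$ by $G\circ\theta$. The new energy of $u$ is at least the old energy of $\theta(u)$, strictly so unless $u\le L$, and $\theta$ commutes with dilations. By Lemma \ref{basic}, no level $m(a,q)$ decreases, and $m_j$ and $\mathcal G_j$ do not change. Conditions $(W)$ and $(R)$ persist. We keep the letters $G,g$, so that now
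\begin{equation}\label{tr}
g(s)\le C\min\{|s|^{p-1},1\},\qquad G(s)\le C\min\{|s|^p,1\}.
\end{equation}
We shall check in Lemma \ref{conc} that our solutions stay below $L$.

By \eqref{tr}, $u\mapsto G(u)$ is $C^1$ from $L^2$ to $L^{2/p}$, and
\begin{equation}\label{lip}
|G(u)-G(v)|_{2/p}\le C(|u|_2+|v|_2)^{p-1}|u-v|_2,\qquad|I*\varphi|_\infty\le C(|\varphi|_{2/p}+|\varphi|_\infty).
\end{equation}
After the rescaling $x\mapsto\e x$, solutions are the critical points on $H_\e$ of
$$J(u)=\frac12\int(|\nabla u|^2+V_\e u^2)-\frac12\B(Q_\e G(u)).$$
Let $\phi$ be a diffeomorphism equal to the identity outside a compact set. Put $\jmath=\det D\phi$ and $\mathcal A=\jmath\,D\phi^{-1}D\phi^{-T}$, where $D\phi^{-1}$ is the inverse matrix. Then
\begin{equation}\label{cv}
J(u\circ\phi^{-1})=\frac12\int\big(\mathcal A\nabla u\cdot\nabla u+\jmath\,V_\e(\phi)u^2\big)-\frac12\iint\frac{(\jmath\,Q_\e(\phi)G(u))(x)\,(\jmath\,Q_\e(\phi)G(u))(y)}{|\phi(x)-\phi(y)|^\mu}\,dx\,dy.
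\end{equation}

\subsection{Local dilations}
By $(H)$ and Lemma \ref{basic}, there are $\kappa>0$ and $\tau\in(0,\frac12)$ such that $\frac{d^2}{dt^2}\Phi_j(w(e^{-t}\cdot))\le-4\kappa$ for $|t|\le\tau$ and $w\in\mathcal G_j$. For large $R$ let $X(x)=\chi(x/R)x$, let $\phi_t$ be its flow, and put
$$T_tu=u\circ\phi_{-t},\qquad\gamma(u)=\int Xu^2,\qquad\cS_j=\Big\{w\in\mathcal G_j:\gamma(w)=0,\ \int_{B(0,R/4)}w^2\ge\frac12|w|_2^2\Big\}.$$
For $w$ in the compact set given by $(H)$ and $|y|\le R/2$, we have $\gamma(w(\cdot-y))=|w|_2^2\,y+o(R)$ uniformly as $R\to\infty$. By Brouwer's theorem this expression has a zero with $|y|<R/16$, and all its zeros satisfy $y=o(R)$. Hence $\cS_j$ is nonempty and compact, and the $H^1$ norm of its elements outside $B(0,R/8)$ tends to zero as $R\to\infty$. In particular the inequality defining $\cS_j$ is strict, so every $w\in\mathcal G_j$ close to $\cS_j$ with $\gamma(w)=0$ belongs to $\cS_j$.

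For $|t|\le\tau$ we have $\phi_t(x)=e^tx$ on $B(0,R/2)$. By scaling, $\mathcal A$, $\jmath$ and $|x-y|^\mu/|\phi_t(x)-\phi_t(y)|^\mu$ are bounded, together with their $t$-derivatives, independently of $R$. Apply \eqref{cv} with constant potentials. For large $R$ and $w\in\cS_j$, the function $\varphi_w(t)=\Phi_j(T_tw)+\frac\kappa2t^2$ then satisfies
\begin{equation}\label{concave}
\varphi_w'(0)=0,\qquad\varphi_w''\le-2\kappa\ \text{ on }[-\tau,\tau],\qquad P_j(T_{-\tau}w)>0>P_j(T_\tau w).
\end{equation}
The first relation holds because $w\in H^2_{loc}$ is a solution. We fix $R$ so large that \eqref{concave} and \eqref{mass} below hold. For $x$ near $K_j$ and small $r>0$ define
$$\Theta_x(u)=\max_{|t|\le\tau}\Big(\Phi_{V(x),Q(x)}(T_tu)+\frac\kappa2t^2\Big)+|\gamma(u)|^2,\qquad h_j(x)=\inf\{\Theta_x(u):\dist_{H^1}(u,\cS_j)\le r\}.$$

\begin{lem}\label{local}
Let $r$ be small, $x$ close to $K_j$ and $\dist_{H^1}(u,\cS_j)\le r$.
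\begin{itemize}
\item[$(1)$] If $x\in K_j$, then $\Theta_x(u)\ge m_j$, with equality exactly when $u\in\cS_j$.
\item[$(2)$] $h_j$ is a Lipschitz function of $(V(x),Q(x))$, and $h_j\ge m_j$ outside $D_j$. If $K_j$ is a well, then $h_j>m_j$ outside $K_j$.
\item[$(3)$] If $x\in D_j$ and $w\in\cS_j$, then $\Theta_x(w)<m_j$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{concave} and continuity, $P_{V(x),Q(x)}(T_tu)=0$ for some $|t|\le\tau$. Hence $\Theta_x(u)\ge m(V(x),Q(x))$. For $x\in K_j$, equality forces $t=0$, $\gamma(u)=0$ and $u\in\mathcal G_j$, so $u\in\cS_j$. The converse follows from \eqref{concave}.

The quantities $|T_tu|_2^2$ and $\B(G(T_tu))$ lie between two positive constants. Thus $\Theta_x(u)$ is Lipschitz in $(V(x),Q(x))$, increases with $V(x)$ and decreases with $Q(x)$, at rates bounded below. For a critical set, $V-a_j$ and $q_j-Q$ never have opposite signs, and $D_j$ is the set where their sum is negative. This gives (2) and (3).
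\end{proof}

\subsection{The reduced functional}
For $z\in\R^{Nk}$ put
$$h(z)=\sum h_j(z_j),\quad b_j=z_j/\e,\quad B_j=B(b_j,2R),\quad X_j=X(\cdot-b_j),\quad\lx=1+\min_j|x-b_j|,$$
and $\sep(z)=\min_{i\ne j}|b_i-b_j|$, with $\sep=\infty$ if $k=1$. Suppose that $\sep(z)>10R$. For $t\in[-\tau,\tau]^k$ let $\phi_{z,t}$ be the time-one map of $\sum t_jX_j$, and let $T_{z,t}u=u\circ\phi_{z,t}^{-1}$. With $\gamma_j=\int X_ju^2$, define
$$F(z,t,u)=J(T_{z,t}u)+\frac\kappa2|t|^2+\sum_j|\gamma_j|^2,\qquad\Theta(z,u)=\max_{t\in[-\tau,\tau]^k}F(z,t,u).$$
The function $F$ is $C^1$. For the gradient term this follows from \eqref{cv}. For the other terms, note that $(z,t,u)\mapsto T_{z,t}u$ is $C^1$ with values in $L^2$, and that $T_{z,t}u=u$ outside $\bigcup B_j$.

Let $\partial\Theta(z,u)$ be the set of averages $\xi=(\xi_z,\xi_u)=\int(\partial_zF,\partial_uF)\,d\pi(t)$, where $\pi$ is a probability measure on the set of maximizing $t$. This set is convex and compact, and it depends upper semicontinuously on $(z,u)$. The right derivative of $\Theta$ along a $C^1$ curve with velocity $Y$ is $\max_\xi\langle\xi,Y\rangle$. We call $(z,u)$ \emph{critical} if $0\in\partial\Theta(z,u)$, and \emph{$u$-critical} if $\xi_u=0$ for some $\xi\in\partial\Theta(z,u)$.

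For $\e\le\e_0$ we work in the closed set
$$\X=\{(z,u):z\in\overline{K^{\delta_0}},\ \sep(z)\ge\ell_0,\ d(z,u)\le r\},\qquad d(z,u)=\min_{w_j\in\cS_j}\Big\|u-\sum_j\big(\chi(\e\,\cdot)w_j\big)(\cdot-b_j)\Big\|_\e.$$
The numbers $r,\delta_0,\e_0,1/\ell_0$ are small, depending on $R$. They will be decreased finitely many times. On $\X$ the norm $\|u\|_\e$ is bounded, and
\begin{equation}\label{mass}
\int_{B(b_j,R/8)}u^2\ge c_*,\qquad\int_{\R^N\setminus\bigcup B(b_i,R/8)}u^2\le\frac{c_*}{C_*},\qquad\int_{B_j}G(T_{z,t}u)\ge c.
\end{equation}
Here $c_*=\frac12\min\{|w|_2^2:w\in\bigcup\mathcal G_i\}$, and $C_*$ is a large constant, independent of $R$, which is used in Proposition \ref{natural}.

\subsection{Compactness criteria}

\begin{lem}\label{PS}
Fix $\e$. If $(z_n,u_n)\in\X$, $\xi_n\in\partial\Theta(z_n,u_n)$ and $(\xi_n)_u\to0$, then $(z_n,u_n)$ has a convergent subsequence.
\end{lem}

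\begin{proof}
Along a subsequence $z_n$ converges and $u_n\rightharpoonup u$. Put $y_n=u_n-u$. Since the $\cS_j$ are compact, $\limsup\|y_n\|_\e\le2r$. Test $(\xi_n)_u$ with $y_n$ and use \eqref{cv}. The averaged matrices $\mathcal A$ are uniformly elliptic and converge uniformly along a subsequence, and $y_n\to0$ in $L^2_{loc}$. Hence
$$c\|y_n\|_\e^2\le C\B\big(|u|^p+|y_n|^p,\ |u|^{p-1}|y_n|+|y_n|^p\big)+o(1).$$
In $L^{2/p}$ we have $|u|^{p-1}|y_n|\to0$ and $|y_n|^p\rightharpoonup0$. So the right side is at most $C\|y_n\|_\e^{2p}+o(1)$. Since $p>1$ and $r$ is small, $y_n\to0$.
\end{proof}

\begin{lem}[Lower energy bounds]\label{lower}\
\begin{itemize}
\item[$(1)$] For every $\eta>0$ there is $\ell'$ such that $\Theta(z,u)\ge h(z)-\eta$ on $\X$ whenever $\sep(z)\ge\ell'$ and $\e\le1/\ell'$.
\item[$(2)$] Let $\e_n\to0$, $(z_n,u_n)\in\X$, $\sep(z_n)\to\infty$, $\dist(z_n,K)\to0$ and $\limsup\Theta(z_n,u_n)\le\m$. Then $d(z_n,u_n)\to0$.
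\item[$(3)$] After decreasing $\delta_0,\e_0,1/\ell_0$, there is $\eta_0>0$ such that $\Theta\ge\m+\eta_0$ on $\X\cap\{d=r\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\e_n\to0$, $(z_n,u_n)\in\X$ and $\sep(z_n)\to\infty$. Along a subsequence, $z_n\to z$ and $u_n(\cdot+b_{n,j})\rightharpoonup U_j$, with $\dist_{H^1}(U_j,\cS_j)\le r$. The remainder $y_n=u_n-\sum(\chi(\e_n\cdot)U_j)(\cdot-b_{n,j})$ satisfies $\limsup\|y_n\|_{\e_n}\le Cr$ and $y_n(\cdot+b_{n,j})\rightharpoonup0$.

Choose $t_j$ attaining the maximum in $\Theta_{z_j}(U_j)$, and put $\tilde y_n=T_{z_n,t}y_n$. Then
$$G(T_{z_n,t}u_n)-\sum_jG(T_{t_j}U_j)(\cdot-b_{n,j})-G(\tilde y_n)\to0\quad\text{in }L^{2/p}.$$
To see this, apply \eqref{lip} separately on $\{\lx\le\rho\}$, where $\tilde y_n\to0$ in $L^2$, and on $\{\lx>\rho\}$, where the translates of the $U_j$ are small for large $\rho$. All cross terms in $J$ tend to zero by weak convergence. Therefore
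$$J(T_{z_n,t}u_n)=\sum_j\Phi_{V(z_j),Q(z_j)}(T_{t_j}U_j)+J(\tilde y_n)+o(1).$$
Moreover $\gamma_j\to\gamma(U_j)$, and $J(\tilde y_n)\ge c\|y_n\|_{\e_n}^2$ because $r$ is small. We obtain
$$\Theta(z_n,u_n)\ge\sum_j\Theta_{z_j}(U_j)+c\|y_n\|_{\e_n}^2+o(1).$$
Together with Lemma \ref{local}, this proves (1) and (2). Statement (3) follows from (2) by contradiction.
\end{proof}

\section{Critical points and interaction of the peaks}

\subsection{Uniqueness of the dilation}

\begin{lem}\label{unique}
If $(z,u)\in\X$ is $u$-critical, then $u\in H^2_{loc}$ and $F(z,\cdot,u)$ has a unique maximizer, which lies in $(-\tau,\tau)^k$.
\end{lem}

\begin{proof}
Here $o(1)$ denotes quantities that tend to zero with $r+\delta_0+\e_0+1/\ell_0$, for fixed $R$.

\emph{Step 1: regularity.} By \eqref{cv}, the relation $\xi_u=0$ reads
$$-\dv(\bar{\mathcal A}\nabla u)+\bar Vu=\bar Wg(u)-4\sum_j(\gamma_j\cdot X_j)u,$$
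where the bars denote averages with respect to $\pi$. The matrix $\bar{\mathcal A}$ is uniformly elliptic with bounded derivatives. The function $\bar V$ is locally bounded, uniformly near each $b_j$. The functions $g(u)$ and $0\le\bar W\le C\,I*G(u)$ are uniformly bounded by \eqref{tr} and \eqref{lip}. Interior estimates show that $u\in H^2_{loc}$, and that $u$ is uniformly bounded in $H^2\cap C^1(B(b_j,3R))$.

\emph{Step 2: frozen potentials.} Let $V^0,Q^0$ equal $a_j,q_j$ on $B_j$, and $V_\e,Q_\e$ outside these balls. Let $J^0$ be the corresponding functional, and put $v_t=T_{z,t}u$ and $G_t=G(v_t)$. Since $V^0$ and $Q^0$ are invariant under $\phi_{z,t}$, formula \eqref{cv} shows that $J^0(v_t)$ is smooth in $t$.

Let $w_j$ attain $d(z,u)$. Then $u=w_j(\cdot-b_j)+o(1)$ in $H^1(B_j)$, and $Q^0G(u)=\sum q_jG(w_j)(\cdot-b_j)+o(1)$ in $L^{2/p}$. The interaction $\B$ between two different terms of this sum is $o(1)$. Hence the first and second $t$-derivatives of $J^0(v_t)-\sum_j\Phi_j(T_{t_j}w_j)$ are $o(1)$.

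\emph{Step 3: the error.} We claim that $\nabla_t\big(J(v_t)-J^0(v_t)\big)$ has sup norm and Lipschitz constant $o(1)$. The functions $V_\e-V^0$ and $Q_\e-Q^0$ are supported in $\bigcup B_j$ and are $o(1)$ in $L^\infty$. By Step 1, $\partial_{t_j}v_t=-(X_j\cdot\nabla u)\circ\phi_{z,t}^{-1}$ is bounded and Lipschitz in $t$ with values in $L^2$. This proves the claim for $\int(V_\e-V^0)v_t^2$. For the nonlocal term we use $(R)$.

Suppose first that $Q$ is Lipschitz near the wells, and hence near every $K_j$. For $\tilde Q=Q_\e$ or $Q^0$, integration by parts gives
$$\partial_{t_j}\B(\tilde QG_t)=\iint\Big[2\dv(\tilde QX_j)(x)\tilde Q(y)-\mu\tilde Q(x)\tilde Q(y)\frac{(X_j(x)-X_j(y))\cdot(x-y)}{|x-y|^2}\Big]\frac{G_t(x)G_t(y)}{|x-y|^\mu}\,dx\,dy.$$
The two brackets differ by $o(1)$, since $|\nabla Q_\e|\le C\e$ on $B_j$. The map $t\mapsto G_t\in L^{2/p}$ is Lipschitz. The claim follows.

Suppose next that $g=g_1-g_2$, with $g_1,g_2$ bounded and nondecreasing. Take a cut-off $\psi\ge0$ supported in $B(b_j,3R)$ and equal to $1$ near $\overline{B_j}$. For mollifications of $g_1$ and $g_2$,
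$$\int\psi\,|g'(u)|\,|\nabla u|^2\le-\int(g_1+g_2)(u)\dv(\psi\nabla u)\le C.$$
Passing to the limit, we see that $X_j\cdot\nabla G(u)$ is bounded in $BV\cap L^\infty$. So $\partial_{t_j}G_t$ is supported in $B_j$, bounded in $L^\infty$, and Lipschitz in $t$ with values in $L^1$. Now differentiate
$$\B(Q_\e G_t)-\B(Q^0G_t)=\B\big((Q_\e-Q^0)G_t,(Q_\e+Q^0)G_t\big)$$
and use $|\B(\varphi_1,\varphi_2)|\le C|\varphi_1|_1(|\varphi_2|_{2/p}+|\varphi_2|_\infty)$. The claim follows again.

Thus $\nabla_tF-(\varphi'_{w_j}(t_j))_j$ has sup norm and Lipschitz constant $o(1)$. By \eqref{concave}, $F$ is strictly concave in $t$, and $\pm\partial_{t_j}F<0$ on the faces $t_j=\pm\tau$.
\end{proof}

At a $u$-critical point, let $t$ be the maximizer and $v=T_{z,t}u$. By the lemma, $\partial\Theta=\{(\partial_zF,0)\}$ and
\begin{equation}\label{fib}
J'(v)[T_{z,t}\varphi]=-4\sum_j\int(\gamma_j\cdot X_j)u\varphi\qquad\text{for all }\varphi\in H_\e.
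\end{equation}
For a vector field $Z\in C_c^\infty$ with flow $\psi_s$, put
$$\mathcal F(v;Z)=\frac d{ds}\Big|_{s=0}J(v\circ\psi_{-s})=-J'(v)[Z\cdot\nabla v].$$
Suppose that $Z$ equals a constant $Z_j$ on each $B(b_j,3R)$. For small $s$, the map $\psi_s$ translates $X_j$ by $sZ_j$. Hence
$$F\big(z+s\e(Z_j)_j,\,t,\,u\circ\psi_{-s}\big)=J(v\circ\psi_{-s})+\text{const}.$$
Since $u\in H^2_{loc}$, we may differentiate in $s$. As $\partial_uF=0$, we get
\begin{equation}\label{force}
\e\sum_jZ_j\cdot\partial_{z_j}F=\mathcal F(v;Z).
\end{equation}

\begin{Prop}\label{natural}
If $(z,u)\in\X$ is critical, then $J'(u)=0$. If the $K_j$ are pairwise disjoint, distinct critical points give distinct solutions.
\end{Prop}

\begin{proof}
Take $Z=\chi((x-b_j)/3R)\gamma_j$ in \eqref{force}, and write $\phi=\phi_{z,t}$. By \eqref{fib},
$$0=\mathcal F(v;Z)=4\int(\gamma_j\cdot X_j)\,u\,(D\phi^{-1}\gamma_j)\cdot\nabla u=-2\int u^2\dv\big[(\gamma_j\cdot X_j)D\phi^{-1}\gamma_j\big].$$
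The divergence is supported in $B_j$ and equals $e^{-t_j}|\gamma_j|^2$ on $B(b_j,R/2)$. It is bounded by $C|\gamma_j|^2$, with $C$ independent of $R$. By \eqref{mass}, $\gamma_j=0$. Then \eqref{fib} gives $J'(v)=0$. Since the maximizer is interior, $0=\nabla_tF=\kappa t$, and so $v=u$.

Suppose that $(z,u)$ and $(z',u)$ are both critical and the $K_j$ are disjoint. By \eqref{mass}, $B(b_j',R/8)$ meets some $B(b_i,R/8)$, and necessarily $i=j$. The map $b\mapsto\int X(x-b)u^2$ has derivative $-\int DX(x-b)u^2$. By \eqref{mass} again, this is negative definite on the segment $[b_j,b_j']$. The map vanishes at both ends, so $b_j=b_j'$.
\end{proof}

\subsection{Forces on the peaks}
Put
$$\mathsf e(v)=|\nabla v|^2+V_\e v^2+(I*|v|^p)|v|^p,\qquad\Gamma=Q_\e G(v),\qquad W=I*\Gamma.$$
If the potentials are $C^1$ near $\e\,{\rm supp}\,Z$, differentiation of \eqref{cv} gives
\begin{equation}\label{stress}
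\begin{aligned}
\mathcal F(v;Z)={}&\frac12\int(Z\cdot\nabla V_\e)v^2-\int(Z\cdot\nabla Q_\e)G(v)W\\
&+\frac\mu2\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^{\mu+2}}\Gamma(x)\Gamma(y)\,dx\,dy+O\Big(\int|DZ|\,\mathsf e(v)\Big).
\end{aligned}
\end{equation}
At a $u$-critical point, $v$ solves the equation outside $\bigcup B_j$ by \eqref{fib}. Choose $\rho_0>2R+1$ large and then $r$ small. Lemma \ref{decay} applies and gives, uniformly over the $u$-critical points of $\X$,
\begin{equation}\label{wt}
\int\lx^{2\beta}\,\mathsf e(v)\le C.
\end{equation}

\begin{lem}\label{slope}\
\begin{itemize}
\item[$(1)$] Let $K_j$ be a critical set and let $\Sigma\subset\overline{K_j^{\delta_0}}\setminus K_j$ be compact. There is $c_1>0$ such that, for small $\e$, $|\partial_zF|\ge c_1$ at all $u$-critical points of $\X$ with $z_j\in\Sigma$.
\item[$(2)$] There is $c_2>0$ such that, for every large $\ell$ and all $\e<\e(\ell)$, $|\partial_zF|\ge c_2\ell^{-\mu-1}/\e$ at all $u$-critical points of $\X$ with $\ell\le\sep(z)\le2\ell$.
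\end{itemize}
\end{lem}

\begin{proof}
(1) Consider a sequence of such points with $\e\to0$ and $z\to\bar z$. Let $e=\nabla f(\bar z_j)/|\nabla f(\bar z_j)|$ and $Z=\chi((\e x-\bar z_j)/\sigma)e$. We take $\sigma$ so small that the potentials are $C^1$ in $B(\bar z_j,3\sigma)$ and this ball contains no $\bar z_i\ne\bar z_j$.

The last two terms of \eqref{stress} are $o(\e)$. For the last one, $|DZ|\le C\e$ and $\lx\ge c/\e$ on the support of $DZ$. In the double integral, the pairs with $\lx>\rho$ or $\langle y\rangle>\rho$ contribute at most $C\e\rho^{-2\beta}$ by \eqref{wt}. The remaining pairs have $Z(x)=Z(y)$ or $|x-y|\ge c/\e$, so they contribute at most $C_\rho\e^{1+\mu}$. Using \eqref{wt} in the first two terms as well, we get
$$\e^{-1}\mathcal F(v;Z)=\frac12\,e\cdot\nabla V(\bar z_j)\int|Z|v^2-e\cdot\nabla Q(\bar z_j)\int|Z|\,G(v)W+o(1).$$
By $(C)$, the numbers $e\cdot\nabla V(\bar z_j)$ and $-e\cdot\nabla Q(\bar z_j)$ are nonnegative, and their sum is $|\nabla f(\bar z_j)|$. Both integrals are bounded below by \eqref{mass}. So \eqref{force} gives $\liminf|\partial_zF|\ge c\min_\Sigma|\nabla f|>0$.

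(2) Say $|b_1-b_2|=\sep(z)$. For small $\e$ this forces $K_1=K_2$, which is then a critical set. Let $e=(b_1-b_2)/|b_1-b_2|$. The interval $[e\cdot b_2,e\cdot b_1]$ contains an open subinterval of length $\ell/k$ free of the numbers $e\cdot b_i$. Let $\psi$ be a smooth nondecreasing function going from $0$ to $1$ on its middle third, with $\psi'\le C/\ell$.

Let $\Xi\ge0$ be a fixed cut-off which equals $1$ near $\overline{K_1^{\delta_0}}$, is supported where the potentials are $C^1$, and vanishes near $\overline{K_i^{\delta_0}}$ whenever $K_i\ne K_1$. Take $Z=\psi(e\cdot x)\Xi(\e x)e$. In \eqref{stress}, the terms containing derivatives of $\Xi$, $V$ or $Q$ are $O(\e)$. By \eqref{wt}, $\int\psi'(e\cdot x)\mathsf e(v)\le C\ell^{-1-2\beta}$. Moreover
$$(Z(x)-Z(y))\cdot(x-y)\ge\Xi(\e x)\big(\psi(e\cdot x)-\psi(e\cdot y)\big)\,e\cdot(x-y)-C\e|x-y|^2.$$
The first term on the right is nonnegative everywhere, and is at least $\ell/2$ on $B_1\times B_2$. With \eqref{mass} we obtain
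\begin{equation}\label{attr}
\mathcal F(v;Z)\ge c\ell^{-\mu-1}-C\ell^{-1-2\beta}-C\e.
\end{equation}
Since $2\beta>\mu$, the conclusion follows from \eqref{force}.
\end{proof}

\section{Existence and multiplicity}

Fix $w_j\in\cS_j$. For large $\ell$, and $z\in\overline{K^{\delta_0}}$ with $\sep(z)\ge\ell$, put
$$w_j^\ell=\chi(4x/\ell)w_j,\qquad u_z=\sum_jw_j^\ell(\cdot-b_j).$$

\begin{lem}\label{test}
For large $\ell$ and $\e<\e(\ell)$ we have $d(z,u_z)<r$. Moreover
$$\Theta(z,u_z)\le\sum_j\Theta_{z_j}(w_j)+C\ell^{-2\beta}-c\,\sep(z)^{-\mu}+o_\e(1),$$
where $c,C$ do not depend on $\ell$, and $o_\e(1)\to0$ uniformly in $z$ for fixed $\ell$.
\end{lem}

\begin{proof}
The first claim holds because $w_j^\ell\to w_j$ in $H^1$. The summands of $u_z$ have disjoint supports, and $\gamma_j=0$. The cross terms in $J(T_{z,t}u_z)$ are nonpositive. By \eqref{mass}, the closest pair contributes at most $-c\sep(z)^{-\mu}$. The diagonal terms equal $\Phi_{V(z_j),Q(z_j)}(T_{t_j}w_j^\ell)+o_\e(1)$. Replacing $w_j^\ell$ by $w_j$ changes them by at most
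$$C\int_{|x|>\ell/4}\big(|\nabla w_j|^2+w_j^2+(I*w_j^p)w_j^p\big).$$
This is $O(\ell^{-2\beta})$, by Lemma \ref{decay} with constant potentials.
\end{proof}

\begin{Prop}[Deformation]\label{def}
Let $\delta\le\delta_0$, and let $A\subset K^\delta\cap E$ and $A_0\subset A\setminus K$ be compact. There are $\eta\in(0,\delta)$ and $\ell'>\ell>1/\delta$ such that the following holds for all small $\e$. Suppose that $\Theta$ has at most $n$ critical points in
$$\mathcal Y_\delta=\{(z,u)\in\X:z\in K^\delta,\ \sep(z)\ge\ell,\ \Theta(z,u)\le\m+\eta\}.$$
Then $A$ is covered by relatively open sets $U_0\supset A_0,U_1,\dots,U_n$, where $U_1,\dots,U_n$ are contractible in $K^\delta$, and $U_0$ can be deformed in $K^\delta$, keeping $A_0$ fixed, into $\{h<\m-\eta\}\cup\{\sep<\ell'\}$.
\end{Prop}

\begin{proof}
\emph{Step 1: choice of constants.} Let $\delta_j=\delta/3$ for wells and $\delta_j=\delta'\le\delta/3$ for critical sets, and put $\Omega=\prod K_j^{2\delta_j}$. By Lemma \ref{local} we can choose $\delta'$ and $\eta_1>0$ so that:
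\begin{itemize}
\item $h\ge\m+2\eta_1$ at the points of $\overline\Omega$ where $\dist(z_j,K_j)=2\delta_j$ for some well $K_j$;
\item $\sum\Theta_{z_j}(w_j)\le\m$ on $A$, and this sum is at most $\m-\eta_1$ on $A_0\cup(A\setminus\prod K_j^{\delta_j})$.
\end{itemize}
Consider the closed subsets of $\X$
$$\mathcal C_1=\{\delta'\le\dist(z_j,K_j)\le2\delta'\text{ for some critical set }K_j\},\qquad\mathcal C_2=\{\ell\le\sep(z)\le2\ell\},$$
and the corresponding constants $c_1,c_2$ from Lemma \ref{slope}. Put $\eta=c_3\ell^{-\mu}$, where $4c_3<c_2/8$ and $5c_3\le2^{-\mu}c$, with $c$ as in Lemma \ref{test}. Take $\ell>\max\{\ell_0,1/\delta\}$ so large that Lemma \ref{lower}(1) holds with error $\eta_1$ for $\sep\ge\ell$, and
$$C\ell^{-2\beta}<\eta/2,\qquad5\eta<\min\{\delta,\eta_0,\eta_1,c_1\delta'/4\}.$$
Finally take $\ell'>2\ell$ so that Lemma \ref{lower}(1) holds with error $\eta$.

For small $\e$ and $z\in A$ with $\sep(z)\ge\ell$, Lemma \ref{test} gives $\Theta(z,u_z)<\m+\eta$. It also gives
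\begin{equation}\label{low}
\Theta(z,u_z)<\m-4\eta\quad\text{if }z\in A_0,\text{ or }z\notin\textstyle\prod K_j^{\delta_j},\text{ or }\sep(z)\le2\ell.
\end{equation}

\emph{Step 2: the flow.} Fix $\e$. Give $\R^{Nk}\times H_\e$ the norm $\max\{|z|,\|u\|_\e/\Lambda\}$, and let $\lambda=\min\{|\xi_z|+\Lambda\|\xi_u\|:\xi\in\partial\Theta\}$. By Lemmas \ref{PS} and \ref{slope}, we can take $\Lambda$ so large that
$$\lambda\ge c_1/2\ \text{ on }\mathcal C_1,\qquad\lambda\ge c_2\ell^{-\mu-1}/(2\e)\ \text{ on }\mathcal C_2.$$
Let $\mathcal R=\{(z,u)\in\mathcal Y_\delta:z\in\overline\Omega,\ \Theta\ge\m-3\eta\}$, which is closed, and let $\mathbf p_i$ be its critical points. Choose $\rho$ so that the balls $\mathbb B(\mathbf p_i,2\rho)$ are disjoint and project into $K^\delta$. By Lemma \ref{PS}, $\lambda\ge c_4>0$ on $\mathcal R\setminus\bigcup\mathbb B(\mathbf p_i,\rho)$. Choose $\rho'<\rho$ so that $\Theta$ oscillates by less than $c_4\rho/2$ on each $\mathbb B(\mathbf p_i,\rho')$. Then $\lambda\ge c_5>0$ on $\mathcal R'=\mathcal R\setminus\bigcup\mathbb B(\mathbf p_i,\rho'/4)$.

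We build a pseudo-gradient field as in \cite{Ch1}. At each point of $\mathcal R'$, separation of convex sets gives a unit vector whose pairing with every $\xi\in\partial\Theta$ is at least $\lambda$. Half of this bound persists in a neighbourhood, which we choose disjoint from those of the four closed sets above that do not contain the point. A partition of unity then gives a locally Lipschitz field $Y$ near $\mathcal R'$ with $\|Y\|\le1$. On each of the four sets, $\langle\xi,Y\rangle$ is at least half the stated lower bound for $\lambda$.

Multiply $Y$ by a locally Lipschitz cut-off with values in $[0,1]$. We take it to vanish on $\{\Theta\le\m-\frac52\eta\}$ and on the balls of radius $\rho'/2$, and to equal $1$ on $\{\Theta\ge\m-2\eta\}$ outside the balls of radius $\rho'$. Follow the negative of this field from $(z,u_z)$, where $z\in A$ and $\sep(z)\ge\ell$. The trajectory is constant if $\Theta(z,u_z)<\m-3\eta$.

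Every other trajectory loses at most $4\eta$ of energy, and by \eqref{low} it starts with $z\in\prod K_j^{\delta_j}$ and $\sep(z)>2\ell$. It cannot cross $\mathcal C_1$, which costs at least $c_1\delta'/4$. It cannot cross $\mathcal C_2$, which needs length $\e\ell/2$ and so costs at least $c_2\ell^{-\mu}/8$. By Lemma \ref{lower}, it cannot reach $\{d=r\}$, or $\dist(z_j,K_j)=2\delta_j$ for a well. Hence it exists for all times and stays in $\mathcal R$.

Let $\mathcal H_s(z)$ be the $z$-component of the trajectory, and put $\mathcal H_s(z)=z$ if $\sep(z)<\ell$. By \eqref{low}, $\mathcal H:[0,\infty)\times A\to K^\delta$ is continuous and fixes $A_0$.

\emph{Step 3: the covering.} Let $U_0$ consist of the $z\in A$ with $\sep(z)<2\ell$ and of those whose trajectory enters $\{\Theta<\m-2\eta\}$. Let $U_i$ consist of those whose trajectory starts in $\{\Theta>\m-3\eta\}$ and enters $\mathbb B(\mathbf p_i,\rho')$. These sets are open. They cover $A$, because along any other trajectory $\Theta$ would decrease at rate $c_5/2$ forever.

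Between two visits to $\mathbb B(\mathbf p_i,\rho')$, a trajectory stays in $\mathbb B(\mathbf p_i,2\rho)$, since leaving this ball costs at least $c_4\rho/2$. So a partition of unity, applied to locally constant visiting times, gives a continuous time $s_i(z)$ on $U_i$ at which the trajectory lies in $\mathbb B(\mathbf p_i,2\rho)$. Thus $U_i$ is contractible in $K^\delta$. In the same way there is a continuous time on $U_0$ at which $\Theta<\m-2\eta$, unless $\sep(z)<\ell$. By the choice of $\ell'$, at that time $h<\m-\eta$ or $\sep<\ell'$.
\end{proof}

\subsection{Concentration behavior}

\begin{lem}\label{conc}
Let $\delta(\e)\to0$ as $\e\to0$, and let $(z_\e,u_\e)$ be critical points in sets $\mathcal Y_{\delta(\e)}$ as above. Then, for small $\e$, the functions $u_\e(\cdot/\e)$ are positive solutions of \eqref{P} with peaks at $(K_1,\dots,K_k)$. They satisfy \eqref{exp} if $g(s)=O(s)$ at $0$.
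\end{lem}

\begin{proof}
By Proposition \ref{natural}, $u=u_\e$ solves $-\Delta u+V_\e u=Q_\e Wg(u)$, and the right side is nonnegative and uniformly bounded. As in Lemma \ref{basic}, $u>0$. Lemma \ref{lower}(2) gives $d(z_\e,u_\e)\to0$, which is the required convergence in $H^1$. On $\{\lx\le\rho\}$ the convergence is uniform by interior estimates. Since $-\Delta u\le C$, the mean value inequality gives
$$u(x)\le C\sigma^{-N/2}\|u\|_{L^2(B(x,\sigma))}+C\sigma^2\qquad\text{for all }\sigma>0.$$
So $u$ is uniformly small on $\{\lx>\rho\}$ for large $\rho$ and small $\e$. The elements of $\cS_j$ vanish uniformly at infinity for the same reason. This proves convergence in $L^\infty$. In particular $u<L$, so $u$ solves the untruncated equation. Also $u$ has a local maximum within a bounded distance of each $b_j$, which may serve as the centre of the peak.

By H\"older's inequality, $W(x)\le C\sigma^{N-\mu}\sup_{B(x,\sigma)}G(u)+C\sigma^{-\mu/2}$. So $W$ too is uniformly small on $\{\lx>\rho\}$ for large $\rho$. If $g(s)=O(s)$, then $-\Delta u+\frac12(\inf V)u\le0$ there. Comparison with $C\sum_je^{-c|x-b_j|}$ gives \eqref{exp}.
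\end{proof}

Suppose that, for a sequence $\delta\to0$, the set $\mathcal Y_\delta$ contains $n$ critical points for all $\e<\e(\delta)$. Letting $\delta$ tend to zero slowly with $\e$, we obtain $n$ families to which Lemma \ref{conc} applies. It therefore remains only to count critical points.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T2}]
For arbitrarily small $\delta$ there is a pair with $\cat_\delta(A,A_0)\ge n$. Apply Proposition \ref{def} to it. Since the $K_j$ are disjoint, $\sep\ge\ell'$ on $K^\delta$ for small $\e$. By Lemma \ref{local}(2), $\{h<\m-\eta\}\subset D$. So $\mathcal Y_\delta$ contains at least $n$ critical points. They give distinct solutions by Proposition \ref{natural}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a small $\delta$. Let $\mathfrak c_j$ be the chain in the definition of a linking set, or a point of $K_j$ if $K_j$ is a well. Let $A$ be the product of the supports of these chains. Let $A_0$ be the subset of $A$ where some $z_j$ lies in the support of $\partial\mathfrak c_j$. Take $\eta,\ell,\ell'$ from Proposition \ref{def}.

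For small $\sigma>0$ put
$$\Sigma_j=\{x\in K_j^\delta:f(x)=a_j-q_j-j\sigma\}\ \text{ for linking sets},\qquad\Sigma_j=K_j^\delta\ \text{ for wells},$$
and $\Sigma=\prod\Sigma_j$. For linking sets, $(C)$ gives $|V-a_j|+|Q-q_j|=j\sigma$ on $\Sigma_j$. By Lemma \ref{local}(2) we can choose $\sigma$ so that $h\ge\m-\eta$ on $\Sigma$, and so that $f<a_j-q_j-j\sigma$ on $\partial\mathfrak c_j$. The $\Sigma_j$ have disjoint closures, so $\sep\ge\ell'$ on $\Sigma$ for small $\e$.

For a linking set, $K_j^\delta\cap\{f<a_j-q_j-j\sigma\}$ is contained in $D_j$ and is open and closed in $K_j^\delta\setminus\Sigma_j$. Hence $\partial\mathfrak c_j$ is not homologous to zero in $K_j^\delta\setminus\Sigma_j$. It follows that $\mathfrak c_j\ne0$ in $H_*(K_j^\delta,K_j^\delta\setminus\Sigma_j)$, and this is trivially true for wells. By the K\"unneth formula,
$$\mathfrak c_1\times\dots\times\mathfrak c_k\ne0\quad\text{in }H_*(K^\delta,K^\delta\setminus\Sigma).$$
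If $\mathcal Y_\delta$ contained no critical point, Proposition \ref{def} would deform $A$ into $K^\delta\setminus\Sigma$ keeping $A_0$ fixed. The class above would then vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
It suffices to show that $K$ is linking, since families with different numbers of peaks differ for small $\e$. In the first case $D\cap K^\delta=K^\delta\setminus K$. Take a finite union of grid cubes in $K^\delta$ whose interior contains $K$. Its boundary is not homologous to zero in the complement of a point of $K$.

In the second case let $K=\{x_0\}$ and $f_0=f(x_0)$. By smoothing and Sard's theorem, we can modify $f$ outside a small ball so that it becomes coercive and $x_0$ is its only critical point with value in some interval $[f_0,f_0+\sigma]$. By the second deformation lemma \cite{Ch2,Co}, the inclusion of $(\{f<f_0\}\cup\{x_0\},\{f<f_0\})$ in $(\{f<f_0+\sigma\},\{f<f_0\})$ induces an isomorphism in homology. By excision, for small $\delta$ this isomorphism factors through $H_*(K^\delta,D\cap K^\delta)$. So the critical groups inject into the latter group. Since $K^\delta$ is a ball and $D\cap K^\delta\ne\emptyset$, the boundary map is injective on that group. Any nonzero class in the critical groups gives the required chain.
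\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Suppose that such a family exists. Put $v=u_\e(\e\,\cdot)$, $b_j=x_{\e,j}/\e$ and $\ell=\min_{i\ne j}|b_i-b_j|$, so that $\ell\to\infty$. For small $\e$ we have $v<L$, and $v$ solves the truncated equation. Testing it with $v$ shows that $\|v\|_\e$ is bounded. Lemma \ref{decay} then gives \eqref{wt}.

Take $e$ and $\psi$ as in the proof of Lemma \ref{slope}(2), and let $Z=(\psi(e\cdot x)-\psi(0))\chi(x/n)e$, with $n$ so large that $B(0,n)$ contains all the peaks. Then $Z\cdot\nabla V_\e\ge0$ everywhere. The computation leading to \eqref{attr} now gives
$$0=\mathcal F(v;Z)\ge c\ell^{-\mu-1}-C\ell^{-1-2\beta}-C/n.$$
Letting $n\to\infty$, we get a contradiction for large $\ell$.
\end{proof}

\section{Appendix: estimates}

The first two lemmas concern the original nonlinearity, and the third concerns the truncated one.

\begin{lem}\label{bubble}
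If $\nu>0$ and $G(s)\ge\nu s^{p^*}+c_0s^\zeta$ with $\zeta$ as in Theorem \ref{T1}, then \eqref{thr} holds.
\end{lem}

\begin{proof}
The constant $S_{H,L}$ is attained by $U=(1+|x|^2)^{-(N-2)/2}$ \cite{GY}. Let $u_\sigma=\chi\,\sigma^{-(N-2)/2}U(\cdot/\sigma)$. As $\sigma\to0$, we have $|\nabla u_\sigma|_2^2=|\nabla U|_2^2+O(\sigma^{N-2})$. Also $|u_\sigma|_2^2$ is $O(\sigma)$ for $N=3$ and $O(\sigma^2|\log\sigma|)$ for $N\ge4$. We estimate the effect of the cut-off by Proposition \ref{HLS}, and bound $\B(u_\sigma^{p^*},u_\sigma^\zeta)$ below by integrating over $B(0,\sigma)^2$. This gives
$$\B(G(u_\sigma))\ge\nu^2\B(U^{p^*})-O(\sigma^{N-\mu/2})+c\sigma^\vartheta,\qquad\vartheta=\tfrac{N-2}2(p^*-\zeta).$$
The assumptions on $\zeta$ give $\vartheta<\min\{2,N-2\}<N-\mu/2$. The maximum $M$ in Lemma \ref{basic} is a smooth function of the three integrals near $(|\nabla U|_2^2,0,\nu^2\B(U^{p^*}))$. Its value there is $m^*$, and its derivative in the third variable is negative. Hence $m\le m^*-c\sigma^\vartheta$ for small $\sigma$.
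\end{proof}

The next lemma is a uniform version of the regularity result in \cite[Section 3]{MS2}.

\begin{lem}\label{Linf}
A set of nonnegative solutions of \eqref{A} which is compact in $H^1$ is bounded in $L^\infty$.
\end{lem}

\begin{proof}
Put $\alpha=N-\mu$. Let $\lambda\ge2^*$ be finite and such that $\frac1\rho:=\frac1\lambda-\frac{\alpha-2}{2N}>0$. Then $\rho\ge2N/\mu$. The functions $g(w)$ are bounded in $L^{2N/(\alpha+2)}+L^{2N/\alpha}$. By the H\"older and Sobolev inequalities, the operator $\mathcal T\varphi=q^2(-\Delta+a)^{-1}(g(w)\varphi)$ is therefore uniformly bounded from $L^\rho$ to $L^\lambda$.

For $n\ge1$ let $H=1_{\{w>n\}}G(w)/w$. By compactness, $|H|_{2N/(\alpha+2)}\to0$ uniformly as $n\to\infty$. Hence, for large $n$, the map $\varphi\mapsto\mathcal T(I*(H\varphi))$ has norm at most $\frac12$ on both $L^{2^*}$ and $L^\lambda$. Now
$$w=\mathcal T\big(I*(Hw)\big)+\mathcal T\big(I*(1_{\{w\le n\}}G(w))\big),$$
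and $I*(1_{\{w\le n\}}G(w))$ is bounded in $L^{2N/\mu}\cap L^\infty$. The Neumann series shows that $w$ is bounded in $L^\lambda$.

We may take $\lambda>Np^*/\alpha$, because the inequality $\frac\alpha{Np^*}>\frac{\alpha-2}{2N}$ is equivalent to $(\alpha+2)(N-\alpha)>0$. Then $I*G(w)$ is bounded in $L^\infty$, and $-\Delta w\le C(1+w^{p^*-1})$. Since $p^*<2^*$, the usual subcritical bootstrap gives a uniform bound for $w$.
\end{proof}

\begin{lem}\label{decay}
Assume \eqref{tr}, and let $b_1,\dots,b_k\in\R^N$. There is $\sigma_0>0$, independent of $\e$ and of these points, with the following property. Suppose that $\rho_0\ge1/\sigma_0$, $\|v\|_\e\le M_0$, $\|v\|_{L^2(\lx>\rho_0)}\le\sigma_0$, and
$$-\Delta v+V_\e v=\big(I*(Q_\e G(v))\big)Q_\e g(v)\quad\text{in }\{\lx>\rho_0\}.$$
Then $\int\lx^{2\beta}\mathsf e(v)\le C(\rho_0,M_0)$.
\end{lem}

\begin{proof}
Let $\omega=\min\{\lx^\beta,n\}$. Since $\beta\mu/N<\mu/2$, the weighted inequality of Proposition \ref{HLS} holds for each weight $(1+|x-b_j|)^{\beta\mu/N}$ and for constant weights. It therefore holds for their minimum $\omega^{\mu/N}$, uniformly in $n$ and in the points: split the function according to which weight is smallest.

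Below, $C$ is independent of $\rho_0$ and $M_0$, while $C'$ may depend on them. Since $2-p=\mu/N$, H\"older's inequality gives
\begin{equation}\label{sw}
\int\omega^2(I*|v|^p)|v|^p\le C|\omega v|_2^p\,\big|\omega^{\mu/N}|v|^p\big|_{2/p}\le C'|\omega v|_2^p+C\sigma_0^{p-\mu/N}|\omega v|_2^2.
\end{equation}
In the last step we split at $\lx=\rho_0$ and wrote $\omega^{\mu/N}|v|^p=|\omega v|^{\mu/N}|v|^{p-\mu/N}$. Note that $p-\mu/N>0$.

Test the equation with $\psi^2\omega^2v$, where $\psi$ is a Lipschitz cut-off equal to $0$ for $\lx\le\rho_0+1$ and to $1$ for $\lx\ge\rho_0+2$. Since $|\nabla\omega|\le\beta\omega/\lx$, we obtain
$$\int\omega^2(|\nabla v|^2+V_\e v^2)\le C'+C'|\omega v|_2^p+C\big(\rho_0^{-2}+\sigma_0^{p-\mu/N}\big)|\omega v|_2^2.$$
As $p<2$ and $\inf V>0$, for small $\sigma_0$ the left side is bounded independently of $n$. So is the left side of \eqref{sw}. Letting $n\to\infty$ completes the proof.
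\end{proof}

\end{document}
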